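\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\begin{frontmatter}
\title{On the Asymptotic Sharpness of the Mixed Moore Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n(r,z,k)$ be the largest order of a mixed graph with undirected degree at most $r$, directed out-degree at most $z$, and diameter at most $k$. It is bounded above by the \emph{mixed Moore bound} $M(r,z,k)$, but for fixed degrees the known constructions fall short of this bound by a factor exponential in $k$. In this paper, we remove the exponential gap for all $r,z\geq 1$ by proving that $n(r,z,k)\geq c\,M(r,z,k)/\ln k$, where $c>0$ depends only on $r$ and $z$. For $r=1$, we prove that $n(1,z,k)=\Theta(M(1,z,k))$. Thus the exponential growth rate in the degree/diameter problem for mixed graphs is determined for every pair of degrees, and the largest order is determined up to a factor doubly logarithmic in that order.
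\end{abstract}

\begin{keyword}
degree/diameter problem, mixed graphs, mixed Moore bound, probabilistic method
\end{keyword}
\end{frontmatter}

\section{Introduction}
Suppose that a network is to be assembled from identical machines, each with $r$ two-way ports and $z$ ports which can only transmit. If every message must arrive after at most $k$ hops, how many machines can be used? Representing two-way links by edges and one-way links by arcs gives the \emph{degree/diameter problem for mixed graphs}. We write $n(r,z,k)$ for the answer. The older versions of the problem, for graphs and for digraphs, are surveyed in \cite{miller-2013}.

Counting the walks which leave a vertex shows that $n(r,z,k)$ is at most the \emph{mixed Moore bound} $M(r,z,k)$ \cite{buset-2016}. The central question of the subject is how closely this bound can be approached. For $r,z\geq1$ and $k\geq 3$, it is never attained \cite{nguyen-2007}, and Shallcross \cite{shallcross-2026} has recently shown that only three mixed graphs miss it by exactly one. Stronger upper bounds are available for totally regular mixed graphs \cite{dalfo-2018,tuite-2022}.

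The known lower bounds are of quite a different size. For fixed $r,z\geq 1$, the mixed Moore bound grows like $\lambda^k$, where
\begin{equation}\label{eqn:lambda}
\lambda=\frac{r+z-1+\sqrt{(r+z-1)^2+4z}}{2}.
\end{equation}
To our knowledge, every previous construction grows at a smaller exponential rate. For example, $M(1,1,k)$ grows like $(1.618\ldots)^k$, while the infinite families of Dalf\'o, Erskine, Exoo, Fiol, L\'opez, Messegu\'e, and Tuite \cite{dalfo-2023} grow like $(1.414\ldots)^k$. So it has not been known whether the mixed Moore bound is even roughly correct when the diameter is large.

We show that it is. For all $r,z\geq 1$, there is a constant $c>0$ such that, for every $k\geq 2$,
\[
\frac{c\,M(r,z,k)}{\ln k}\leq n(r,z,k)\leq M(r,z,k),
\]
and when $r=1$ the factor $\ln k$ may be omitted (Theorem~\ref{thm:main}). For comparison, random regular graphs miss the undirected Moore bound by a factor of order $k$ \cite{bollobas-1982}, and we know of no undirected graphs of fixed degree at least three which do asymptotically better. As in the standard statement of the problem \cite{dalfo-2017,shallcross-2026}, in-degrees are unrestricted, and our mixed graphs are not totally regular.

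Section~\ref{sec:background} fixes notation and reviews earlier work. Section~\ref{sec:r=1} gives a short explicit construction for $r=1$. The main construction, for $r\geq2$, occupies Section~\ref{sec:r>1}. We finish with the questions which remain open.

\section{Background}\label{sec:background}
\subsection{Notation}
A \emph{mixed graph} $G$ has a finite vertex set, edges $x\sim y$, and arcs $x\rightarrow y$. We follow \cite{shallcross-2026} in forbidding loops and in joining each pair of vertices by at most one edge or arc. In particular, there are no \emph{digons} (pairs of opposite arcs). Our lower bounds therefore hold under more permissive conventions too. The \emph{undirected degree} of a vertex is the number of edges containing it, and its \emph{directed out-degree} is the number of arcs leaving it. A mixed graph is \emph{totally regular} if every vertex meets $r$ edges, $z$ outgoing arcs, and $z$ incoming arcs, for some $r$ and $z$.

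Walks may traverse edges in either direction and arcs forwards only. We write $d_G(u,v)$ for the length of a shortest walk from $u$ to $v$. The \emph{diameter} of $G$ is the largest of these distances.

We let $n(r,z,k)$ be the largest order of a mixed graph with undirected degrees at most $r$, directed out-degrees at most $z$, and diameter at most $k$. Subdividing an arc increases the order by one and the diameter by at most one. Repeating this operation shows that our lower bounds also hold if the diameter is required to be exactly $k$.

Throughout, $r,z\geq 1$ are fixed. All constants, including those implied by $O$, $\Omega$, and $\Theta$, depend only on $r$ and $z$. We write $\ln$ for the natural logarithm and \emph{$\log$ for the logarithm to base $\lambda$}, with $\lambda$ as in (\ref{eqn:lambda}).

\subsection{The degree/diameter problem for mixed graphs}
It will be convenient to describe walks by words. Take \emph{edge letters} $e_1,\dots,e_r$ and \emph{arc letters} $a_1,\dots,a_z$. A word in these letters is \emph{reduced} if no edge letter is immediately followed by itself. The length of a word $w$ is denoted $|w|$, and $m_t$ is the number of reduced words of length $t$. A reduced word ending in an edge letter has $r+z-1$ reduced extensions by one letter, and one ending in an arc letter has $r+z$. Hence,
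\[
m_0=1,\qquad m_1=r+z,\qquad m_t=(r+z-1)m_{t-1}+zm_{t-2}\quad(t\geq2).
\]
These numbers are the sizes of the layers of the mixed Moore tree, so the bound of \cite{buset-2016} takes the following form.

\begin{theorem}[Mixed Moore bound {\cite{buset-2016}}]\label{thm:moore}
$n(r,z,k)\leq M(r,z,k)=m_0+m_1+\dots+m_k$.
\end{theorem}

\begin{lemma}\label{lem:count}
We have $r+z-1<\lambda<r+z$, and $\lambda^t\leq m_t\leq 2\lambda^t$ for all $t\geq0$. In particular, $M(r,z,k)=\Theta(\lambda^k)$.
\end{lemma}
\begin{proof}
The number $\lambda$ is the positive root of $x^2-(r+z-1)x-z$. This polynomial takes the value $-z$ at $r+z-1$ and the value $r$ at $r+z$, which gives the first claim. The bounds on $m_t$ therefore hold for $t=0,1$, and they follow for all $t$ from the recurrence.
\end{proof}

We now recall the known constructions. For $r=z=1$, the families in \cite{dalfo-2023} give $n(1,1,k)=\Omega(2^{k/2})$. Dalf\'o, Fiol, and L\'opez \cite{dalfo-2017} turn some arcs of a Kautz digraph into edges, which gives mixed graphs of order $\Theta((z+\lfloor r/2\rfloor)^k)$. For $d\geq3$, Bollob\'as and Fernandez de la Vega \cite{bollobas-1982} obtain $d$-regular graphs of diameter at most $k$ and order $\Omega((d-1)^k/k)$. Even if digons are allowed to stand in for edges, so that we may take $d=r+z$, the growth rate is only $r+z-1$. By Lemma~\ref{lem:count}, these rates are smaller than $\lambda$. Much more is known when the diameter is fixed and the degree grows: Cames van Batenburg and Korsky \cite{cames-2026} have shown that the undirected Moore bound is then asymptotically attained.

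Our proofs use one result from probability theory.

\begin{theorem}[Bounded differences inequality {\cite{mcdiarmid-1989}}]\label{thm:mcdiarmid}
Let $Z$ be a function of $N$ independent random variables, and suppose that changing any one variable changes $Z$ by at most $\Delta$. Then $\Pr(Z\geq \mathbb{E}Z+a)\leq\exp(-2a^2/(N\Delta^2))$ for all $a>0$.
\end{theorem}

\section{Mixed graphs with undirected degree one}\label{sec:r=1}
The construction for $r=1$ is of de Bruijn type. As in the mixed graphs $F(n)$ of \cite{dalfo-2023}, the edges select what the next arc will append to a word. The difference is that our words record a fixed number of \emph{steps}, rather than a fixed number of arcs.

\begin{theorem}\label{thm:r=1}
If $r=1$, $z\geq1$, and $k\geq3$, then $n(1,z,k)\geq 2zm_{k-2}\geq 2z\lambda^{k-2}$.
\end{theorem}
\begin{proof}
Write $e=e_1$. Let $W$ be the set of reduced words of length $k-1$ which end in an arc letter, so that $|W|=zm_{k-2}$. For a longer word $v$, let $[v]$ consist of its last $k-1$ letters. Take two vertices $w$ and $w^*$ for each $w\in W$, with
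\[
w\sim w^*,\qquad w\rightarrow[wa_i],\qquad w^*\rightarrow[wea_i]\qquad(1\leq i\leq z).
\]
Let $w,v\in W$. Every $e$ in $v$ is followed by an arc letter. So, starting at $w$, we may follow the letters of $v$ one step at a time, and we arrive at $[wv]=v$. Starting at $w^*$, we do the same, omitting the first letter of $v$ if it is $e$. In both cases we reach $v$ in at most $k-1$ steps and $v^*$ in at most $k$. These walks only traverse edges from the unstarred end to the starred end.

It remains to remove loops and multiple connections. Delete all loops, and delete any arc $w^*\rightarrow w$, since the edge $ww^*$ can replace it. No arc ends at a starred vertex, so any digon has the form $w\rightarrow w'\rightarrow w$ with $w,w'\in W$. Then $w'=[wa]$ and $w=[waa']$ for some arc letters $a,a'$. Thus $w$ alternates between $a$ and $a'$ and determines $w'$. It follows that the digons are vertex-disjoint. Also, neither $w$ nor $w'$ contains $e$, so there was no arc $w^*\rightarrow w$ or $(w')^*\rightarrow w'$. Replace each digon by the edge $ww'$, and replace the old edges at $w$ and $w'$ by the arcs $w\rightarrow w^*$ and $w'\rightarrow(w')^*$. The degree bounds still hold, and the walks above are still available.
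\end{proof}

When $z=1$, this gives $n(1,1,k)\geq 2F_k$, where $F_1=F_2=1,F_3=2,\dots$ are the Fibonacci numbers. Since $M(1,1,k)=F_{k+4}-2$, this is more than $29\%$ of the mixed Moore bound for large $k$.

\section{Mixed graphs with undirected degree at least two}\label{sec:r>1}
In this section, $r\geq2$. A typical reduced word of length $k$ now contains long runs of edge letters. We can no longer discard an old letter at every step, because a step along an edge must be reversible, so a different approach is needed.

Our mixed graph contains many copies of a smaller mixed graph, the \emph{core}. To reach a vertex in the $q$th copy, a walk first makes its way to one of a set of \emph{hubs}. It then selects $q$ by descending a tree, enters the $q$th copy at a randomly assigned vertex, and spends its remaining steps there. Giving up a factor $O(\ln k)$ in the order ensures that these walks miss only a polynomially small proportion of the core. The missed set is the same in every copy and depends on little information about the starting vertex. This lets us reach it through a separate tree. The idea of repairing what a random covering misses, rather than enlarging the covering until it misses nothing, comes from the covering codes of Cooper, Ellis, and Kahng \cite{cooper-2002} and Krivelevich, Sudakov, and Vu \cite{krivelevich-2003}. An extra difficulty here is that the vertices of the trees must themselves be within distance $k$ of everything, in both directions.

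\subsection{Technical lemmas and definitions}
A \emph{syllable} is a reduced word consisting of zero or more edge letters followed by one arc letter. Since $\lambda>r-1$ and $\lambda(\lambda-r+1)=z(\lambda+1)$, summing over all syllables $s$ gives
\[
\sum_s\lambda^{-|s|}=\frac{z}{\lambda}\Bigl(1+\frac{r}{\lambda-r+1}\Bigr)=1.
\]
Let $\omega$ be the infinite reduced word obtained by concatenating independent random syllables, each equal to $s$ with probability $\lambda^{-|s|}$. (This is Shannon's distribution for symbols of unequal duration \cite{shannon-1948}.) The mean length $\mu$ of a syllable is finite. The number of edge letters in a syllable is even with positive probability and odd with positive probability. Let $p$ be the smaller of these two probabilities.

\begin{lemma}\label{lem:kraft}
For any set $S$ of reduced words,
\[
\sum_{w\in S}\lambda^{-|w|}\geq\Pr(\omega\text{ begins with a word of }S).
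\]
\end{lemma}
\begin{proof}
If $w$ is empty or ends in an arc letter, then $\omega$ begins with $w$ with probability $\lambda^{-|w|}$. If $w$ ends in an edge letter, summing over the ways to complete its last syllable gives the probability
\[
\lambda^{-|w|}\cdot\frac{z}{\lambda}\sum_{i\geq0}\Bigl(\frac{r-1}{\lambda}\Bigr)^i=\frac{z\lambda^{-|w|}}{\lambda-r+1}\leq\lambda^{-|w|}.
\]
The result follows from the union bound.
\end{proof}

The next lemma uses Margulis's method \cite{margulis-1982} of reducing integer matrices modulo a large integer.

\begin{lemma}\label{lem:group}
For each integer $t\geq1$, there is a finite group $\Gamma_t$ with $t\leq\log|\Gamma_t|=O(t)$, and an assignment of elements of $\Gamma_t$ to the letters, such that edge letters are assigned involutions and distinct reduced words of length at most $t$ have distinct products.
\end{lemma}
\begin{proof}
Let $s=r+2z$. For $1\leq i\leq s$, let $\rho_i$ be the linear involution of $\mathbb{Z}^s$ which replaces the coordinate $v_i$ by $2\sum_{j\neq i}v_j-v_i$ and fixes the others. Let $i_1,\dots,i_l$ be a sequence with no two consecutive terms equal, and put $v=\rho_{i_1}\cdots\rho_{i_l}(1,\dots,1)^{T}$.

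We claim that the entries of $v$ lie between $1$ and $(2s)^l$ and that, if $l\geq1$, the unique largest entry is in position $i_1$. Indeed, by induction, the vector to which $\rho_{i_1}$ is applied is positive and attains its maximum $a$ in a position other than $i_1$. The new entry in position $i_1$ is then greater than $2a-a$ and at most $2sa$. This proves the claim. It follows that $v$ determines whether $l=0$ and, if not, determines $i_1$. Applying $\rho_{i_1}$ and repeating, we see that $v$ determines the whole sequence.

Assign $\rho_i$ to $e_i$ and $\rho_{r+2j-1}\rho_{r+2j}$ to $a_j$. Distinct reduced words of length at most $t$ give distinct sequences as above, with $l\leq2t$. Their products therefore remain distinct modulo $\nu=(2s)^{2t}+1$. Take $\Gamma_t=\mathrm{GL}_s(\mathbb{Z}/\nu\mathbb{Z})$, and note that $\lambda^t\leq m_t\leq|\Gamma_t|\leq\nu^{s^2}$.
\end{proof}

We now fix the parameters of the construction. From here on, $k$ is sufficiently large. Let $b=\lfloor\varepsilon k\rfloor$, where the constant $\varepsilon>0$ is chosen below. Let $R$ be the least positive integer such that
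\begin{equation}\label{eqn:R}
(1-p)^R\leq k^{-2}\quad\text{and}\quad\lambda^{-R}\leq k^{-2},
\end{equation}
and let $t_0=2R+\lceil\log k\rceil$. Both $R$ and $t_0$ are $\Theta(\log k)$, so we may assume that $R\geq2$ and $t_0\leq b$. Put $K=\lceil4\mu/p\rceil$ and
\[
X_1=\Gamma_{Kb}\times\mathbb{Z}_b\times\mathbb{Z}_2^R,\qquad
Y=X_1\sqcup\{(j,w):1\leq j\leq b,\ w\text{ reduced},\ |w|\leq j\}.
\]
By Lemmas~\ref{lem:count} and~\ref{lem:group}, there is a constant integer $L\geq K$, independent of $\varepsilon$, such that $\log|Y|\leq(L-1)b$. Put
\[
\tau=Lb,\qquad X=X_1\times\Gamma_{2\tau}.
\]
Then $\log|X|=O(b)$, again with a constant independent of $\varepsilon$. We may therefore fix $\varepsilon$ so that
\begin{equation}\label{eqn:sizes}
\log|Y|\leq\tau-b,\qquad\log|X|\geq2\tau,\qquad\log|X|+\log|Y|\leq k/2.
\end{equation}

\subsection{The core}
Write an element of $X$ as $x=(g,c,\beta,g')$, where $\beta=(\beta_1,\dots,\beta_R)$. We call $c$ the \emph{clock}, $\beta$ the \emph{register}, and $\beta_1$ the \emph{first bit} of $x$. The \emph{type} of $x$ is $(g,c,\beta)\in X_1$. The letters act as permutations of $X$ by
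\begin{align*}
x\cdot e_i&=(ge_i,\ c,\ (\beta_1+1,\beta_2,\dots,\beta_R),\ g'e_i),\\
x\cdot a_i&=(ga_i,\ c+1,\ (\beta_2,\dots,\beta_R,\beta_1),\ g'a_i).
\end{align*}
The action on the register is that of the shuffle-exchange network \cite{stone-1971}. The same formulae give an action on $X_1$. An element of $X$ or $X_1$ is \emph{blocked} if its register is zero, or if its clock and first bit are both zero.

The \emph{core} $H$ has vertex set $X$, all edges $x\sim x\cdot e_i$, and those arcs $x\rightarrow x\cdot a_i$ for which $x\cdot a_i$ is not blocked. The omitted arcs will later be redirected to hubs. We first show that omitting them does little harm.

\begin{lemma}\label{lem:inball}
There is a constant $c_1>0$ such that, for all $x\in X$ and all integers $0\leq t\leq\tau$, at least $c_1\lambda^t$ vertices $x'\in X$ satisfy $d_H(x',x)\leq t$.
\end{lemma}
\begin{proof}
Starting at $x$, read the letters of $\omega$ in turn and apply the inverse of each corresponding permutation. Let $x_i$ be the element reached after the edge letters of the $i$th syllable, just before its arc letter is read. Call $\omega$ \emph{good} if none of $x_1,\dots,x_\tau$ is blocked. If $\omega$ is good, then the reverse of its prefix of length $t$ labels a walk in $H$ which ends at $x$. By Lemma~\ref{lem:group}, distinct prefixes give walks whose initial vertices differ in the last coordinate. So by Lemma~\ref{lem:kraft}, it suffices to show that $\omega$ is good with probability at least $c_1$.

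The clock of $x_i$ is $c-i+1$, where $c$ is the clock of $x$. Let $I$ consist of $1$ and those $i\leq\tau$ for which this clock is zero, so that $|I|\leq L+1$. Conditional on the first $i-1$ syllables, the first bit of $x_i$ takes each value with probability between $p$ and $1-p$. Hence, with probability at least $p^{L+1}$, the first bit of $x_i$ is $1$ for all $i\in I$. When this happens, $x_i$ can only be blocked if its register is zero. This is impossible for $i\leq R$, since the register of $x_i$ then contains the first bit of $x_1$.

For $i>R$, the register of $x_i$ consists of the first bits of $x_i,x_{i-1},\dots,x_{i-R+1}$. It is zero with probability at most $(1-p)^R\leq k^{-2}$. Thus $\omega$ is good with probability at least $p^{L+1}-\tau k^{-2}$, and we may take $c_1=p^{L+1}/2$.
\end{proof}

\begin{corollary}\label{cor:dominate}
There is a set $X_0\subseteq X$ with $|X_0|=O(\lambda^{-2R}|X|)$ and a map $x\mapsto x^\circ$ from $X$ to $X_0$ such that $d_H(x^\circ,x)\leq t_0$ for all $x\in X$.
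\end{corollary}
\begin{proof}
Choose $\lceil|X|(1+\ln|X|)/(c_1\lambda^{t_0})\rceil$ vertices independently and uniformly at random. By Lemma~\ref{lem:inball}, the expected number of vertices which cannot be reached from any of them in $t_0$ steps is less than one. So for some choice there is no such vertex. The size bound holds because $\ln|X|=O(k)$, $\lambda^{t_0}\geq k\lambda^{2R}$, and $|X|\geq\lambda^{2R}$.
\end{proof}

\subsection{Hubs and menus}
A \emph{switch} is an undirected path on two or four vertices, with exactly one arc leaving each vertex. The heads of these arcs are its \emph{outputs}. An arc to a switch always ends at the first vertex of the path, and distances to a switch are measured to that vertex. From any vertex of a switch, every output can be reached in at most four steps. For each $y\in Y$, we take a four-vertex switch $h_y$, called a \emph{hub}. Its outputs are specified in the next subsection.

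For $1\leq j\leq b$, let $T_j$ be the following pruned mixed Moore tree. Its vertices are the reduced words of length at most $j$ which do not contain $a_1^R$ (that is, $R$ consecutive copies of $a_1$). It has the edge $w\sim we_i$ and the arc $w\rightarrow wa_i$ whenever both ends are vertices. The empty word is its \emph{root}, and the vertices of length $j$ are its \emph{leaves}. By Lemma~\ref{lem:count}, at most $4j\lambda^{j-R}$ reduced words of length $j$ contain $a_1^R$. So by (\ref{eqn:R}), $T_j$ has at least $\lambda^j/2$ leaves.

Let $S$ be a list of vertices, possibly with repetitions, such that $1\leq|S|\leq\lambda^k$. Set
\[
\ell=\lceil2k/b\rceil=O(1)\quad\text{and}\quad j=\Bigl\lceil\frac{\log|S|}{\ell}+\log2\Bigr\rceil,
\]
so that $1\leq j\leq b$. A \emph{menu} with \emph{entries} $S$ consists of $\ell$ levels of copies of $T_j$, together with some switches. Level $1$ is a single copy, whose root is the \emph{root} of the menu. We treat each copy as follows.
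\begin{itemize}
\item For each leaf $w$, add a new two-vertex switch and an arc from $w$ to it. One output of the switch is $h_{(j,w)}$. If the copy is not in level $\ell$, the other output is the root of a new copy of $T_j$ in the next level. If it is in level $\ell$, the other output is an entry of $S$.
\item For each vertex $w$ which is not a leaf and for which $wa_1$ contains $a_1^R$, add an arc from $w$ to $h_{(j,wa_1)}$. This takes the place of the pruned arc.
\end{itemize}
Level $\ell$ has at least $(\lambda^j/2)^\ell\geq|S|$ leaves, so we may arrange that every entry is used. The hubs and entries are not counted as vertices of the menu.

\begin{lemma}\label{lem:menu}
Every vertex and every entry of a menu with entries $S$ can be reached from its root in at most $\log|S|+O(1)$ steps.
\end{lemma}
\begin{proof}
Crossing a level takes at most $j+3$ steps, and $\ell(j+3)=\log|S|+O(1)$.
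\end{proof}

\subsection{The construction}
The construction depends on a constant $\gamma\geq1$. Put
\[
P=\bigl\lceil\gamma|X|\lambda^{-\tau}\ln k\bigr\rceil,\qquad Q=\Bigl\lceil\frac{\lambda^k}{\gamma|X|\ln k}\Bigr\rceil.
\]
By (\ref{eqn:sizes}), both quantities being rounded exceed one for large $k$, so
\begin{equation}\label{eqn:PQ}
PQ\leq4\lambda^{k-\tau}\quad\text{and}\quad\frac{\lambda^k}{\gamma\ln k}\leq Q|X|\leq\lambda^k.
\end{equation}
The construction also depends on a function $\psi:Y\times\{1,\dots,P\}\rightarrow X$ and on non-empty sets $N_y\subseteq X_0$ for $y\in Y$. We shall choose $\gamma$, $\psi$, and the sets $N_y$ in Subsection~\ref{subsec:diameter}.

The mixed graph $G$ consists of the hubs, $Q$ disjoint copies of $H$, and the menus listed below. We write $(q,x)$ for the vertex $x$ in the $q$th copy of $H$. Whenever $x\cdot a_i$ is blocked, we add an arc from $(q,x)$ to $h_y$, where $y$ is the type of $x\cdot a_i$. The menus are as follows.
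\begin{itemize}
\item For each $y\in Y$, a \emph{main menu} $\mathcal{A}_y$ with the $PQ$ entries $(q,\psi(y,i))$, for $1\leq q\leq Q$ and $1\leq i\leq P$.
\item For each $x\in X_0$, a \emph{final menu} $\mathcal{B}_x$ with the $Q$ entries $(q,x)$, for $1\leq q\leq Q$.
\item For each $y\in Y$, a \emph{repair menu} $\mathcal{C}_y$ whose entries are the roots of the $\mathcal{B}_x$ with $x\in N_y$.
\item A menu $\mathcal{D}_1$ whose entries are all the hubs, and a menu $\mathcal{D}_2$ whose entries are the roots of all the final menus.
\end{itemize}
The four outputs of $h_y$ are the roots of $\mathcal{A}_y$, $\mathcal{C}_y$, $\mathcal{D}_1$, and $\mathcal{D}_2$.

\begin{lemma}\label{lem:valid}
$G$ is a mixed graph with undirected degrees at most $r$ and directed out-degrees at most $z$.
\end{lemma}
\begin{proof}
A vertex of a core or tree has at most one edge for each edge letter and at most one outgoing arc for each arc letter, where the single arc leaving a leaf is counted under $a_1$. A vertex of a switch has at most $2\leq r$ edges and one outgoing arc.

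In $H$, edges change the first bit and preserve the clock, while arcs increase the clock by one modulo $b\geq3$. So $H$ has no loops, no digons, and no arcs parallel to edges. The same is clear for the trees. Every other arc joins two different cores, trees, or switches, at least one of which is a switch, and no edge does so. Such an arc is not in a digon. Indeed, the outputs of a hub are roots, which send no arcs to switches because $j\geq1$ and $R\geq2$. The only arc into a two-vertex switch comes from a leaf, and no output is a leaf.
\end{proof}

Call the vertices of the cores and trees \emph{ordinary}. The \emph{type} of $(q,x)$ is the type of $x$, and the \emph{type} of a vertex $w$ in a copy of $T_j$ is $(j,w)$. Thus all types lie in $Y$. The next lemma provides two ways for an ordinary vertex to reach the hubs. The first uses a constant proportion of all walks, in the sense of Lemma~\ref{lem:kraft}. The second is a single short walk whose endpoint almost determines the type of its starting vertex.

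\begin{lemma}\label{lem:exit}
For each type $\xi$, there are a set $Y_\xi\subseteq Y$, integers $0\leq t_\xi(y)\leq Kb$ for $y\in Y_\xi$, and an element $\eta(\xi)\in Y$, none depending on $\gamma$, $\psi$, or the sets $N_y$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $u$ has type $\xi$, then $d_G(u,h_y)\leq t_\xi(y)+3$ for all $y\in Y_\xi$. Moreover,
\[
\sum_{y\in Y_\xi}\lambda^{-t_\xi(y)}\geq c_2,\quad\text{where }c_2=\min\{p/2,1/\lambda\}.
\]
\item If $u$ has type $\xi$, then $d_G(u,h_{\eta(\xi)})\leq2R+3$. Moreover, each $y\in Y$ is equal to $\eta(\xi)$ for $O(\lambda^{2R})$ types $\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
First suppose that $\xi\in X_1$. Call a reduced word $v$ an \emph{exit word} if it ends in an arc letter, $\xi\cdot v$ is blocked, and no proper prefix of $v$ has both of these properties. An exit word $v$ labels a walk of length $|v|$ from any vertex of type $\xi$ to $h_{\xi\cdot v}$. Let $Y_\xi$ be the set of elements $\xi\cdot v$ for exit words $v$ of length at most $Kb$. These elements are distinct by Lemma~\ref{lem:group}, so we may define $t_\xi(\xi\cdot v)=|v|$.

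Apply the syllables of $\omega$ to $\xi$ in turn. There is an index $i$ with $R\leq i<R+b\leq2b$, depending only on $\xi$, such that the clock is zero after $i$ syllables. The bit which is then in the first position was previously there during syllable $i-R+1$, and has not been altered since. It is therefore zero with probability at least $p$. When it is zero, $\omega$ begins with an exit word of at most $2b$ syllables. By Markov's inequality, the first $2b$ syllables have total length greater than $Kb$ with probability at most $2\mu/K\leq p/2$. So $\omega$ begins with an exit word of length at most $Kb$ with probability at least $p/2$, and Lemma~\ref{lem:kraft} gives (a).

For (b), the register can be made zero by applying $R$ syllables, each equal to $a_1$ or $e_1a_1$. Some prefix $v$ of the resulting word is an exit word, and we put $\eta(\xi)=\xi\cdot v$. Since the letters act as permutations, $\xi$ is determined by $\eta(\xi)$ and $v$. As $|v|\leq2R$, there are $O(\lambda^{2R})$ possibilities for $v$.

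Now suppose that $\xi=(j,w)$. Call a (possibly empty) word $v$ an \emph{exit word} if $wv$ is a reduced word which has length $j$ or contains $a_1^R$, and no proper prefix of $v$ has this property. Following $v$ from a vertex of type $\xi$ leads either directly to $h_{(j,wv)}$ or to a leaf whose switch has $h_{(j,wv)}$ as an output. This hub is therefore reached in at most $|v|+3$ steps. Let $Y_\xi$ be the set of pairs $(j,wv)$ for exit words $v$, and put $t_\xi(j,wv)=|v|\leq b$. With probability $1/\lambda$, the first letter of $\omega$ is $a_1$. In that case, $w\omega$ is reduced and $\omega$ begins with an exit word. So Lemma~\ref{lem:kraft} gives (a).

Finally, $a_1^i$ is an exit word for some $0\leq i\leq R$, and we put $\eta(\xi)=(j,wa_1^i)$. Each pair arises in this way from at most $R+1$ types, which gives (b).
\end{proof}

\subsection{The diameter of $G$}\label{subsec:diameter}
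For a type $\xi$, let $U_\xi$ be the set of $x\in X$ such that
\[
d_H(\psi(y,i),x)>\tau-t_\xi(y)\quad\text{for all }y\in Y_\xi\text{ and }1\leq i\leq P.
\]
These are the positions in the core for which a vertex of type $\xi$ will need a repair menu. Put $\delta=\lambda^{-4R-t_0}$, and note that $1/\delta$ is bounded by a fixed power of $k$.

\begin{lemma}\label{lem:random}
The constant $\gamma$ and the function $\psi$ can be chosen so that $|U_\xi|\leq2\delta|X|$ for every type $\xi$.
\end{lemma}
\begin{proof}
None of $c_1$, $c_2$, and $\delta$ depends on $\gamma$, so we may fix a constant $\gamma\geq1$ such that $k^{-c_1c_2\gamma}\leq\delta$ for all large $k$. Choose the values of $\psi$ independently and uniformly from $X$. By Lemmas~\ref{lem:inball} and~\ref{lem:exit}(a), each $x\in X$ satisfies
\[
\Pr(x\in U_\xi)\leq\prod_{y\in Y_\xi}\Bigl(1-\frac{c_1\lambda^{\tau-t_\xi(y)}}{|X|}\Bigr)^{P}\leq\exp\Bigl(-\frac{c_1c_2P\lambda^\tau}{|X|}\Bigr)\leq k^{-c_1c_2\gamma}\leq\delta.
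\]
Hence, $\mathbb{E}|U_\xi|\leq\delta|X|$. Changing one of the $|Y|P$ values of $\psi$ changes $|U_\xi|$ by at most $M(r,z,\tau)=O(\lambda^\tau)$. By Theorem~\ref{thm:mcdiarmid}, the probability that $|U_\xi|>2\delta|X|$ is at most $\exp(-E)$, where
\[
E=\frac{2\delta^2|X|^2}{|Y|\,P\,M(r,z,\tau)^2}=\Omega\Bigl(\frac{\delta^2|X|}{|Y|\lambda^\tau\ln k}\Bigr)=\Omega\Bigl(\frac{\delta^2\lambda^b}{\ln k}\Bigr).
\]
The last step uses (\ref{eqn:sizes}). Thus $E$ grows exponentially with $k$. There are at most $|Y|\leq\lambda^k$ types, so the union bound completes the proof.
\end{proof}

Fix $\gamma$ and $\psi$ as in Lemma~\ref{lem:random}. Using the map from Corollary~\ref{cor:dominate}, define
\[
N_y=\{x^\circ:x\in U_\xi\text{ for some type }\xi\text{ with }\eta(\xi)=y\},
\]
adding an arbitrary element of $X_0$ if this set is empty. By Lemmas~\ref{lem:exit}(b) and~\ref{lem:random}, $|N_y|\leq1+O(\lambda^{2R}\delta|X|)$. Since $\log|X|\geq2R+t_0$, it follows that
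\begin{equation}\label{eqn:Ny}
\log|N_y|\leq\log|X|-2R-t_0+O(1).
\end{equation}
This completes the definition of $G$.

\begin{theorem}\label{thm:r>1}
$G$ has order at least $\lambda^k/(\gamma\ln k)$ and diameter at most $k+O(1)$.
\end{theorem}
\begin{proof}
The copies of the core contain $Q|X|$ vertices, so (\ref{eqn:PQ}) gives the bound on the order.

Every vertex of a switch reaches the root of $\mathcal{D}_1$, which is ordinary, in $O(1)$ steps. It therefore suffices to show that $d_G(u,v)\leq k+O(1)$ whenever $u$ is ordinary and $v$ is any vertex of $G$. Let $\xi$ be the type of $u$. We consider four cases, using Lemma~\ref{lem:menu} for each menu encountered.

\begin{itemize}
\item Suppose that $v=(q,x)$ with $x\notin U_\xi$. Choose $y\in Y_\xi$ and $i$ such that $d_H(\psi(y,i),x)\leq\tau-t_\xi(y)$. Walk from $u$ to $h_y$, through $\mathcal{A}_y$ to $(q,\psi(y,i))$, and then to $v$ within the $q$th core. By Lemma~\ref{lem:exit}(a) and (\ref{eqn:PQ}), the length of this walk is at most
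\[
t_\xi(y)+\log(PQ)+\tau-t_\xi(y)+O(1)\leq k+O(1).
\]

\item Suppose that $v=(q,x)$ with $x\in U_\xi$. Let $y=\eta(\xi)$, so that $x^\circ\in N_y$. Walk from $u$ to $h_y$, through $\mathcal{C}_y$ to the root of $\mathcal{B}_{x^\circ}$, through $\mathcal{B}_{x^\circ}$ to $(q,x^\circ)$, and then to $v$. By Lemma~\ref{lem:exit}(b), Corollary~\ref{cor:dominate}, (\ref{eqn:Ny}), and (\ref{eqn:PQ}), the length is at most
\[
2R+\log|N_y|+\log Q+t_0+O(1)\leq\log(Q|X|)+O(1)\leq k+O(1).
\]

\item Suppose that $v$ lies in $\mathcal{D}_2$ or in a final menu. Walk to $h_{\eta(\xi)}$ and enter $\mathcal{D}_2$. By Corollary~\ref{cor:dominate} and (\ref{eqn:PQ}),
\[
d_G(u,v)\leq2R+\log|X_0|+\log Q+O(1)\leq\log(Q|X|)+O(1)\leq k+O(1).
\]

\item Otherwise, $v$ lies in $\mathcal{D}_1$, a hub, a main menu, or a repair menu. Walking to $h_{\eta(\xi)}$ and entering $\mathcal{D}_1$, we can reach any vertex of $\mathcal{D}_1$ or of a hub in $2R+\log|Y|+O(1)$ steps. Main menus have $PQ$ entries and repair menus have at most $|X|$. So by (\ref{eqn:sizes}) and (\ref{eqn:PQ}),
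\begin{align*}
d_G(u,v)&\leq2R+\log|Y|+\max\{k-\tau,\log|X|\}+O(1)\\
&\leq2R+\max\{k-b,k/2\}+O(1).
\end{align*}
This is at most $k+O(1)$, because $2R\leq b\leq k/2$.\qedhere
\end{itemize}
\end{proof}

Combining the two constructions gives our main result.

\begin{theorem}\label{thm:main}
For all $r,z\geq1$, there is a constant $c>0$ such that, for every $k\geq2$,
\[
\frac{c\,M(r,z,k)}{\ln k}\leq n(r,z,k)\leq M(r,z,k).
\]
If $r=1$, then $n(1,z,k)=\Theta(M(1,z,k))$.
\end{theorem}
\begin{proof}
The upper bound is Theorem~\ref{thm:moore}, and $M(r,z,k)=\Theta(\lambda^k)$ by Lemma~\ref{lem:count}. By decreasing $c$, we may ignore any finite set of values of $k$. The case $r=1$ is then Theorem~\ref{thm:r=1}. For $r\geq2$, Lemma~\ref{lem:valid} and Theorem~\ref{thm:r>1} give a constant integer $C\geq0$ such that $n(r,z,k+C)\geq\lambda^k/(\gamma\ln k)$ for all large $k$. Replacing $k$ by $k-C$ completes the proof.
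\end{proof}

\begin{corollary}
For all $r,z\geq1$,
\[
\lim_{k\rightarrow\infty}n(r,z,k)^{1/k}=\frac{r+z-1+\sqrt{(r+z-1)^2+4z}}{2}.
\]
Moreover, as $N\rightarrow\infty$, the least diameter of a mixed graph with at least $N$ vertices, undirected degrees at most $r$, and directed out-degrees at most $z$ lies between
\[
\log_\lambda N-O(1)\quad\text{and}\quad\log_\lambda N+\log_\lambda\ln\ln N+O(1).
\]
For $r=1$, it is $\log_\lambda N+O(1)$.
\end{corollary}

\section{Conclusion}
Theorem~\ref{thm:main} shows that, for fixed degrees, the mixed Moore bound cannot be lowered by more than a factor $O(\ln k)$, or by more than a constant factor when $r=1$. We have not been able to remove the logarithm for $r\geq2$. It enters only in Lemma~\ref{lem:random}. The repair route spends $\Theta(\log k)$ steps outside its menus, so the main menus must miss at most a polynomially small proportion of the core.

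\begin{problem}
Is $n(r,z,k)=\Theta(M(r,z,k))$ for all fixed $r\geq2$ and $z\geq1$?
\end{problem}

For $r=1$, the order of magnitude is settled and the next question concerns the leading constant. Theorem~\ref{thm:r=1} shows that the lower limit of $n(1,1,k)/M(1,1,k)$ is at least $7-3\sqrt5=0.2917\ldots$.

\begin{problem}
Does $n(1,1,k)/M(1,1,k)$ converge and, if so, to what?
\end{problem}

Both constructions use vertices of directed in-degree greater than $z$. On the other hand, the upper bounds of \cite{dalfo-2018,tuite-2022} concern totally regular mixed graphs, and total regularity is forced when the order is one less than the mixed Moore bound \cite{shallcross-2026}. It would be interesting to know how much this condition costs in general.

\begin{problem}
For fixed $r,z\geq1$, are there totally regular mixed graphs of diameter $k$ and order $\Omega(M(r,z,k)/\ln k)$?
\end{problem}

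Finally, the menus rely on arcs, so our method does not apply when $z=0$.

\begin{problem}
For fixed $d\geq3$, are there undirected graphs of maximum degree $d$ and diameter $k$ whose order exceeds $(d-1)^k/k$ by an unbounded factor?
\end{problem}

\end{document}
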